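# Knowledge and Time without Learning: Axiomatizations and Their Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern, van der Meyden and Vardi axiomatized a family of logics of knowledge and linear time. They conjectured that their axioms carry over to branching time, and that the original, weaker definition of *no learning* also has a clean axiomatization. We settle the axiomatization problem for every class in their framework in which agents do not learn: under either definition, for any number of agents, in linear time and in bundled CTL\*. The conjecture on weak no learning is true. The branching-time conjecture is true for one agent and false for two or more. With several agents, the asynchronous branching-time logics are not recursively enumerable, and the synchronous ones without a unique initial state are recursively enumerable but not finitely axiomatizable. One linear-time logic missed by the earlier classification is also of this intermediate kind. For each intermediate logic we give a finite complete system that uses one auxiliary symbol.

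## 1 Introduction

The laws relating knowledge and time in a distributed system depend on what is assumed about its agents. Halpern and Vardi [HV89] organized these laws into 96 logics by varying the language and four assumptions: perfect recall, no learning, synchrony, and a unique initial state. Halpern, van der Meyden and Vardi [HMV04] gave complete axiom systems for the linear-time half of the family. Van der Meyden and Wong [MW03] treated branching time, in the form of CTL\* with a bundle semantics, under perfect recall, synchrony and unique initial states. Later work has added past time [FMR05] and quantifiers [BL12], and has studied model checking under no learning [BMM24].

Three questions about agents who do not learn remain, and we answer all three.

The first concerns branching time. It is conjectured in [HMV04] that the linear-time axioms, suitably translated, remain complete. We prove this for one agent. For several agents it fails, because two branches from one point must share the futures of *all* the agents. In asynchronous systems this lets us encode Post's correspondence problem, so no recursive axiomatization exists. In synchronous systems the logic can be axiomatized with the help of distributed knowledge. Unless the initial state is unique, however, it has no finite axiomatization in its own language.

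The second concerns the definition of no learning. The definition in [HMV04] is stronger than the original one in [HV89], and the corresponding axiom is unsound for the original. We confirm the conjecture of [HMV04] that the original notion has a simple axiomatization. Two axioms suffice for any number of agents.

The third concerns one agent with no learning and a unique initial state. This case is set aside in [HMV04] on the ground that the two assumptions imply perfect recall. They do not, as the single run with local states $a,b,c,b,c,\dots$ shows. We prove that this logic is not finitely axiomatizable, and that it becomes so with one auxiliary constant.

Section 2 gives the definitions, and Section 3 states the axioms and results. Section 4 collects the tools for the completeness proofs, which occupy Section 5. Section 6 proves the negative results, and Section 7 discusses their scope.

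## 2 The Formal Model

The language $KL_m$ is built from infinitely many primitive propositions using $\neg$, $\wedge$, the temporal operators $\bigcirc$ and $U$, and the knowledge operators $K_1,\dots,K_m$. The language $KB^*_m$ adds a path quantifier $\forall$, which may be applied to any formula. We use the usual abbreviations $\Diamond$, $\Box$, $L_i=\neg K_i\neg$ and $\exists=\neg\forall\neg$. When $m=1$ we write $K$ and $L$.

A *run* is an infinite sequence of global states $r(n)=(r_e(n),r_1(n),\dots,r_m(n))$, consisting of an environment state and a local state for each agent. An *interpreted system* is a set of runs with a truth assignment at each *point* $(r,n)$. The temporal operators are evaluated along runs. The operator $K_i$ quantifies over the points $(r',n')\sim_i(r,n)$, that is, those with $r'_i(n')=r_i(n)$. The operator $\forall$ quantifies over the points $(r',n)\approx(r,n)$, that is, those for which $r$ and $r'$ have the same global states and truth assignments at times $0,\dots,n$. No closure condition is placed on the set of runs.

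The *reduct* of a sequence is obtained by deleting consecutive repetitions. The first four conditions below say what must hold whenever $r_i(n)=r'_i(n')$.

- *pr* (perfect recall): $r_i(0)\cdots r_i(n)$ and $r'_i(0)\cdots r'_i(n')$ have the same reduct.
- *nl* (no learning): $r_i(n)r_i(n+1)\cdots$ and $r'_i(n')r'_i(n'+1)\cdots$ have the same reduct.
- *nl′* (weak no learning): these two infinite sequences have the same set of values.
- *sync* (synchrony): $n=n'$.
- *uis* (unique initial state): all runs have the same global state at time 0.

Classes of systems are written $\mathcal C_m^{nl,pr}$, and so on. Clearly *nl* implies *nl′*, and the converse holds given *pr* or *sync* [HMV04]. Under *nl*, *sync* and *uis*, every $\sim_i$ is the relation "at the same time", so *pr* follows. This leaves nine classes in which agents do not learn.

Under *nl′*, write $F(l)$ for the set of states that an agent takes from a point with local state $l$ onward. Call $l$ *recurrent* if some run takes it infinitely often, and *transient* otherwise.

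**Lemma 2.1.** *Assume nl′.*

*(a) A run that reaches a recurrent state takes it infinitely often, and takes only recurrent states afterwards.*

*(b) If $l\ne l'$, $l'\in F(l)$ and $l\in F(l')$, then $l$ is recurrent.*

*(c) The transient states in the reduct of $r_i(n)r_i(n+1)\cdots$ form an initial segment without repetitions, and this segment depends only on $r_i(n)$.*

*Proof.* A run that takes $l$ infinitely often takes each $l'\in F(l)$ infinitely often. So each such $l'$ is recurrent and has $l\in F(l')$, which gives (a). In (b), every visit to either state is followed by a visit to the other. By (a) and (b), the segment in (c) lists the transient members of $F(r_i(n))$, with $l$ no later than $l'$ exactly when $l'\in F(l)$. ∎

Now consider one agent with *nl* and *uis*. All runs have the same reduct of local states, and each state determines its successor in it. So the reduct either has no repetitions or has the form $uv^\omega$, where $uv$ has no repetitions and $|v|\ge2$. In the second case we call the first state of $v$ the *entry*.

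## 3 Axiom Systems and Results

Every system below includes the base system $\mathrm{S5}^U_m$. This consists of propositional logic, S5 for each $K_i$, and the standard complete system for linear temporal logic [GPSS80]. Its rules are modus ponens, necessitation for $K_i$ and $\bigcirc$, and the induction rule: from $\chi\Rightarrow\neg\psi\wedge\bigcirc\chi$ infer $\chi\Rightarrow\neg(\varphi\,U\,\psi)$.

We use the following axioms and theorem of [HMV04].

- KT2. $K_i\bigcirc\varphi\Rightarrow\bigcirc K_i\varphi$
- KT3. $K_i\varphi_1\wedge\bigcirc(K_i\varphi_2\wedge L_i\varphi_3)\Rightarrow L_i(K_i\varphi_1\,U\,(K_i\varphi_2\,U\,\varphi_3))$
- KT4. $K_i\varphi\,U\,K_i\psi\Rightarrow K_i(K_i\varphi\,U\,K_i\psi)$
- KT5. $\bigcirc K_i\varphi\Rightarrow K_i\bigcirc\varphi$

**Theorem 3.1** [HMV04]. *The following are sound and complete for the linear-time language:*

- *KT4 for $\mathcal C_m^{nl}$;*
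- *KT3 + KT4 for $\mathcal C_m^{nl,pr}$ and $\mathcal C_1^{nl,pr,uis}$;*
- *KT5 for $\mathcal C_m^{nl,sync}$;*
- *KT2 + KT5 for $\mathcal C_m^{nl,pr,sync}$;*
- *KT2 + KT5 + $\{K_i\varphi\Leftrightarrow K_1\varphi\}$ for $\mathcal C_m^{nl,sync,uis}$.*

By Lemma 2.1, weak no learning behaves like no learning on transient states. A state at which $K_i\psi$ holds is transient if $K_i\psi$ eventually fails forever. This suggests the following axioms.

- N1. $\Diamond K_i\varphi\Rightarrow K_i\Diamond K_i\varphi$
- N2. $(K_i\varphi\,U\,K_i\psi)\wedge\Diamond\Box\neg K_i\psi\Rightarrow K_i(K_i\varphi\,U\,K_i\psi)$
- N3. $\Diamond\Box\neg K\varphi_2\Rightarrow\mathrm{KT3}(\varphi_1,\varphi_2,\varphi_3)$
- N4. $K\psi\wedge\Diamond\Box\neg K\psi\wedge\Diamond L\varphi\Rightarrow L\Diamond\varphi$

**Theorem 3.2.** *N1 + N2 is sound and complete for $KL_m$ over $\mathcal C_m^{nl'}$, for every $m$. N1–N4 is sound and complete for $KL_1$ over $\mathcal C_1^{nl',uis}$.*

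For $\mathcal C_1^{nl,uis}$ we add a constant $e$, true exactly when the agent's state is the entry. If there is no entry, $e$ is false everywhere.

- E1. $e\Rightarrow Ke\wedge\Box\Diamond e\wedge\Box\Diamond\neg e$
- E2. $e\wedge K\varphi\Rightarrow\Box(e\Rightarrow K\varphi)$
- E3. $\bigcirc\neg e\Rightarrow\mathrm{KT3}(\varphi_1,\varphi_2,\varphi_3)$

A system with an auxiliary symbol is called *complete* for a language if it proves every valid formula of that language. The symbol then occurs only in intermediate lines, much like the auxiliary atoms in Reynolds's system for CTL\* [Rey01].

**Theorem 3.3.** *KT4 + N4 + E1–E3 is sound and complete for $KL_1$ over $\mathcal C_1^{nl,uis}$.*

For branching time, let B consist of the following familiar principles (compare [Sti92, MW03]).

- B1. The S5 axioms and necessitation for $\forall$
- B2. $p\Rightarrow\forall p$, for primitive propositions $p$
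- B3. $\forall\bigcirc\varphi\Rightarrow\bigcirc\forall\varphi$
- B4. $K_i\varphi\Rightarrow\forall\varphi$

**Theorem 3.4.** *For each of the nine one-agent classes, adding B to the system given by Theorems 3.1–3.3 yields a sound and complete system for $KB_1^*$. The same holds for $KB^*_m$ over $\mathcal C_m^{nl,sync,uis}$.*

For the other synchronous classes the auxiliary symbol is distributed knowledge, $D$, which quantifies over $\bigcap_i\sim_i$. Let DK consist of $K_i\varphi\Rightarrow D\varphi$, together with a copy for $D$ of every axiom and rule that the system has for $K_i$.

**Theorem 3.5.** *For every $m$, KT5 + B + DK is sound and complete for $KB^*_m$ over $\mathcal C_m^{nl,sync}$, and KT2 + KT5 + B + DK is sound and complete for $KB^*_m$ over $\mathcal C_m^{nl,pr,sync}$.*

The remaining cases cannot be axiomatized.

**Theorem 3.6.** *Let $m\ge2$. Validity of $KB^*_m$ is $\Pi^1_1$-hard over every class between $\mathcal C_m^{nl,pr,uis}$ and $\mathcal C_m^{nl}$. It is not recursively enumerable over any class between $\mathcal C_m^{nl,pr,uis}$ and $\mathcal C_m^{nl'}$. For classes satisfying uis, both statements hold already for $KL_m$.*

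In particular, the co-r.e. bound listed in [HMV04] for $\mathcal C_m^{nl,uis}$, which comes from the definition *nl′*, does not carry over to *nl*.

Finally, the auxiliary symbols are necessary. A *rule* $\theta_1,\dots,\theta_k/\theta_0$ stands for all its substitution instances, and an axiom schema is a rule with $k=0$. A rule is *sound* for $\mathcal C$ if, in each system in $\mathcal C$, the conclusion of an instance holds at all points whenever its premises do. A *finite axiomatization* is a finite set of sound rules that derives all valid formulas. In the branching language B2 may be used as well.

**Theorem 3.7.** *There is no finite axiomatization of*

*(a) $KL_1$ or $KB_1^*$ over $\mathcal C_1^{nl,uis}$;*

*(b) $KB_m^*$ over $\mathcal C_m^{nl,sync}$ or $\mathcal C_m^{nl,pr,sync}$, for $m\ge2$.*

The table gives the resulting classification. Here F means finitely axiomatizable, A means finitely axiomatizable with an auxiliary symbol but not without, and N means not recursively enumerable. Bold entries are new.

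| Class | $KL_1$ | $KL_m$, $m\ge2$ | $KB^*_1$ | $KB^*_m$, $m\ge2$ |
|---|---|---|---|---|
| nl | F | F | **F** | **N** |
| nl′ | **F** | **F** | **F** | **N** |
| nl, pr | F | F | **F** | **N** |
| nl, uis | **A** | N | **A** | N |
| nl′, uis | **F** | N | **F** | N |
| nl, pr, uis | F | N | **F** | N |
| nl, sync | F | F | **F** | **A** |
| nl, pr, sync | F | F | **F** | **A** |
| nl, sync, uis | F | F | **F** | **F** |

Common knowledge raises no further cases. For one agent, and in the last row, it coincides with $K_1$. In all other cases it makes even the linear-time logic fail to be recursively enumerable [HV89; HMV04, Table 1].

## 4 A Framework for the Completeness Proofs

Fix one of the axiom systems and a consistent formula $\psi$ without auxiliary symbols. Let $\Gamma$ be the set of subformulas of $\psi$, and let $W$ be the set of maximal consistent sets. For $w\in W$, put $w^+=\{\varphi:\bigcirc\varphi\in w\}$, and call $t(w)=w\cap\Gamma$ the *type* of $w$. We also write $\sim_i$ and $\approx$ for the canonical equivalence relations of $K_i$ and $\forall$ on $W$.

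A *colouring* is a map $\tau$ from $W$ onto a finite set such that each colour $s$ has a formula $\hat s$ with $\tau(w)=s$ iff $\hat s\in w$. The map $t$ is a colouring, and so is any tuple of colourings. If $c$ is a colouring, then so is
$$w\mapsto\{c(v):v\sim_iw\}=\{s:L_i\hat s\in w\},$$
and likewise for $\approx$.

Let $\tau$ be a colouring with $t$ among its components. Draw an edge from $\tau(w)$ to $\tau(w^+)$ for every $w$. An infinite path is *fair* if, whenever $\alpha\,U\,\beta$ belongs to a type on it, $\beta$ belongs to that type or a later one. An unfulfilled until formula persists along edges, so prefixing a finite path preserves fairness. Along a fair path, membership in types obeys the truth clauses for the Boolean and temporal connectives. When we build a system from fair paths, only the clauses for $K_i$ and $\forall$ therefore need checking.

We also use colours as primitive propositions, with a set of colours standing for its disjunction. If $\theta$ is a formula over colours, then $\hat\theta$ results from substituting $\hat s$ for each $s$. Let $\gamma$ be the temporal formula saying that from now on exactly one colour holds at each time and these colours form a fair path. Then $\vdash\hat\gamma$.

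**Lemma 4.1.** *If $\theta$ is a temporal formula over colours and $\hat\theta\in w$, then some fair path starting at $\tau(w)$ satisfies $\theta$.*

*Proof.* The formula $\tau(w)\wedge\theta\wedge\gamma$ has a substitution instance in $w$. It is therefore consistent in linear temporal logic, and so has a model. ∎

**Lemma 4.2.** *Let $c$ be a colouring. Let $k$ be a colouring that is constant on $\sim_i$-classes and determines $\{c(v):v\sim_iw\}$; call $k(w)$ the view of $w$. Then the $(c,k)$-colours with view $k(w)$ are exactly the colours of the sets $v\sim_iw$.*

*Proof.* If $k(u)=k(w)$, then $c(u)=c(v)$ for some $v\sim_iw$, and $k(v)=k(w)$. The converse is immediate. ∎

The formula $\hat k$ defining a view is *local*, meaning that $\vdash\hat k\Leftrightarrow K_i\hat k$.

For branching time, let $K_0$ denote $K$ in Theorem 3.4 and $D$ in Theorem 3.5. We use the colouring $(t,a,k)$, where
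$$a(w)=\{t(v):v\approx w\},\qquad k(w)=\{(t(v),a(v)):v\sim_0w\}.$$
By B4, both $a$ and $k$ are constant on $\approx$-classes. By B2, the types in $a(w)$ agree on primitive propositions. Let $\nu$ be the formula
$$\bigwedge_s\Big(s\Rightarrow K_0\big(\textstyle\bigvee_{k(s')=k(s)}s'\big)\wedge\bigwedge_{k(s')=k(s)}L_0s'\Big).$$
Lemma 4.2 gives $\vdash\hat\nu$.

**Lemma 4.3.** *If $s_0,\dots,s_n$ is a path and $t'\in a(s_n)$, then some path $s'_0,\dots,s'_n$ has the same $a$- and $k$-components at each index and ends with type $t'$.*

*Proof.* The case $n=0$ is immediate. Otherwise, let $w,w^+$ witness the last edge, and choose $u\approx w^+$ of type $t'$. By B3, the set
$$\{\varphi:\forall\varphi\in w\}\cup\{\bigcirc\varphi:\varphi\in u\}$$
is consistent. So some $v\approx w$ has $v^+=u$. Apply the induction hypothesis to $t(v)$ and append the colour of $u$. ∎

## 5 Proofs of Soundness and Completeness

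### 5.1 Weak no learning (Theorem 3.2)

N1 is clearly sound. In N2, the state that fulfils the until formula is transient, so soundness follows from Lemma 2.1(c).

For one agent, KT3 holds at $(r,n)$ under the following condition:

> (†) $r_1(n+1)=r_1(n)$, or every occurrence of $r_1(n+1)$ in the reduct of a run is immediately preceded by $r_1(n)$.

Indeed, take a point with state $r_1(n+1)$ that satisfies $\varphi_3$, and go back along its run to the nearest point with state $r_1(n)$. That point witnesses the conclusion of KT3.

Under *uis*, all runs have the same initial segment of transient states. The antecedents of N3 make $r_1(n+1)$ transient, so (†) holds and N3 is sound. In N4 the current state $l$ is transient, and $\varphi$ holds at some point with state $l'\in F(l)$. If $l'=l$ we are done. Otherwise the run of that point visits $l$, and by Lemma 2.1(b) it does so earlier. Thus N4 is sound.

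For completeness, fix an agent $i$ and a colouring $c$ that includes $t$. Put
$$Z(w)=\{c(v):v\sim_iw\},\qquad R(w)=\{Z:\Box\Diamond\hat Z\in w\}.$$
Call $w$ *final* if $\Box\bigvee_{Z\in R(w)}\hat Z\in w$. Let the view $k(w)$ record $Z(w)$, $R(w)$, and whether $w$ is final. By S5 and N1, local formulas are closed under the Boolean connectives, $\Diamond$ and $\Box$. So $k$ is constant on $\sim_i$-classes, and Lemma 4.2 applies.

Let *fin* be the formula defining the final sets. Temporal reasoning gives
$$R(w^+)=R(w),\qquad \vdash \mathit{fin}\Rightarrow\Box\,\mathit{fin},\qquad\vdash\Diamond\,\mathit{fin}.$$
It also gives $\Box\Diamond\hat k\in w$ for every final view $k$ whose $R$-component is $R(w)$.

Call a fair path *strongly fair* if, for each view function of this kind among its components, it is eventually final and takes infinitely often every final view having the path's $R$-component. This is a temporal property whose translation is provable, so Lemma 4.1 yields strongly fair paths. The property survives prefixing a finite path and projecting to fewer components.

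Fix a strongly fair $(c,k)$-path $\sigma$. The reduct of its sequence of views consists of nonfinal views $k_0,\dots,k_{N-1}$, followed by final views that form a set $Q$. The *positions* are $0,\dots,N-1$ and the members of $Q$, each with the evident view. A *track* is a strongly fair path annotated with positions of matching view, such that for some $j\le N$ it passes through $j,\dots,N-1$ in turn and then stays in $Q$. Thus $\sigma$ itself gives a track. The set of positions that a track takes from any point onward depends only on its current position.

**Lemma 5.1.** *Let $l$ be a position and $s$ a colour with the view of $l$.*

*(a) Some track begins with $(l,s)$.*

*(b) If N3 and N4 are available and $N>0$, then $(l,s)$ lies on a track beginning at position 0.*

*Proof.* For $j<N$, let $w_j,w_j^+$ witness the edge on which $\sigma$ leaves position $j$.

(a) For $l\in Q$, use Lemma 4.1. The set $w_{N-1}$ contains the local formula $\Box(\hat k_{N-1}\vee\mathit{fin})$, and hence so does every $v\sim_iw_{N-1}$. Lemmas 4.2 and 4.1 now give the case $l=N-1$.

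For $j<N-1$, the set $w_j$ contains $\hat k_j\,U\,\hat k_{j+1}$ and $\Diamond\Box\neg\hat k_{j+1}$. By N2, every $v\sim_iw_j$ contains $\hat k_j\,U\,\hat k_{j+1}$. So each colour with view $k_j$ starts a path that stays in that view until it enters $k_{j+1}$. Downward induction on $j$ completes the proof.

(b) Suppose $l=j+1<N$. By N3, some $v\sim w_j$ contains $\hat k_j\,U\,(\hat k_{j+1}\,U\,\hat s)$. So $(l,s)$ is reached from position $j$.

Suppose $l\in Q$. Then $\Diamond L\hat s\in w_{N-1}$. By N4, some $v\sim w_{N-1}$ contains $\Diamond\hat s$, and $v$ also contains $\Box(\hat k_{N-1}\vee\mathit{fin})$. So $(l,s)$ is reached from position $N-1$. Concatenate these finite paths and continue by (a). ∎

Now let $d$ be the nesting depth of knowledge operators in $\psi$. As in [HMV04], runs further from the root will carry less information. Define
$$c_0=t,\qquad c_{j+1}=(c_j,k_{1j},\dots,k_{mj}),$$
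where $k_{ij}$ is the view function for agent $i$ and colouring $c_j$. A run of *rank* $j$ will carry a strongly fair $c_j$-path. Begin with one run of rank $d$ whose first type contains $\psi$, and proceed by decreasing rank.

Suppose $r$ has rank $j+1$ and agent $i$ has no local states on $r$ yet. Project the path of $r$ to $(c_j,k_{ij})$ and take a fresh copy of the resulting set of positions. Use the track of this projection to give $i$ its local states on $r$. For every track, add a new run of rank $j$ that carries the track's $c_j$-path and has its positions as the local states of $i$.

On runs of rank 0, give each agent that still lacks local states a fresh constant state. Let the environment state name the run, and read the truth assignments off the types. The resulting system satisfies *nl′*.

We claim that on a run of rank $j$, a formula in $\Gamma$ of depth at most $j$ is true exactly when it belongs to the current type. Consider $K_i\varphi$. The current state $l$ of agent $i$ belongs to a copy made for a run of rank $j$ or $j+1$. So every point with state $l$ is on a run of rank at least $j-1$, where the induction hypothesis applies to $\varphi$. By Lemmas 5.1(a) and 4.2, the types at these points are exactly $\{t(v):v\sim_iw\}$, where $w$ has the current colour of the track. The claim follows, and $\psi$ is satisfied.

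For $\mathcal C_1^{nl',uis}$, take $c=t$ and a path $\sigma$ whose first type contains $\psi$. Use the tracks beginning at position 0, or all tracks if $N=0$, and put one fresh global state in front of them all. The system satisfies *nl′* and *uis*. By Lemma 5.1, every pair $(l,s)$ occurs in it, so the clause for $K$ holds as before. ∎

### 5.2 One agent with a unique initial state (Theorem 3.3)

KT4 and N4 are already known to be sound. E1 and E2 are sound because $e$ names one state on a cycle of length at least two. If $r_1(n+1)$ is not the entry, then (†) holds, so E3 is sound.

For completeness, suppose first that $\psi\wedge\Box\neg e$ is consistent. By E1 and KT4, $\Box\neg e$ is local. Hence $\{\chi:\ \vdash\Box\neg e\Rightarrow\chi\}$ is closed under the rules of $\mathrm{S5}_1^U$. This set contains KT4 and, by E3, KT3. So $\psi$ is consistent with KT3 + KT4, and Theorem 3.1 gives a model in $\mathcal C_1^{nl,pr,uis}$.

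We may therefore assume that $\psi\wedge\Diamond e$ is consistent. Add $e$ to $\Gamma$. In this subsection, the type of a point is the set of members of $\Gamma$ true there, and its view is the set of types in its $\sim$-class. Each $t\subseteq\Gamma$ and each set $V$ of types has an evident defining formula, $\hat t$ or $\hat V$. For types $s$ and $u$, put
$$\lambda_{s,u}=L\big(\hat s\wedge e\,U\,(\neg e\,U\,\hat u)\big).$$
Let $H$ be the conjunction of the finitely many instances of N4 and E1–E3 whose parameters are formulas $\hat t$, $\hat V$, $\hat t\wedge\hat V$, $\lambda_{s,u}$, or their negations. Then $\psi\wedge\Diamond e\wedge\Box KH$ is consistent with KT4, with $e$ regarded as a primitive proposition. By Theorem 3.1 it holds at a point $(r,n_0)$ of some $\mathcal I\in\mathcal C_1^{nl}$.

Divide $r$, from time $n_0$ on, into maximal blocks of constant view, with views $V_0,V_1,\dots$. By E1 there are infinitely many blocks, and the types in each $V_j$ agree on $e$. Call $j$ *marked* if they contain $e$. Infinitely many $j$ are marked. By E2, all points in marked blocks have the same view and agree on every $\lambda_{s,u}$. In particular, no two adjacent indices are marked.

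Say that a point is *at stage* $j$ if it is $\sim$-equivalent to a point in block $j$. By *nl*, its run then passes through stages $j,j+1,\dots$ in turn.

We choose indices $b\le a<a'$, with $a$ and $a'$ successive marked indices, as follows.

- If $V_0$ occurs infinitely often, choose $a$ and $a'$ so that it occurs among $V_a,\dots,V_{a'-1}$, and let $b=a$.
- Otherwise, let $a$ and $a'$ be the first two marked indices, and let $b=0$. In this case $a>0$.

Form a graph on the pairs $(j,t)$ with $b\le j<a'$ and $t\in V_j$, calling $j$ the *position*. Put $j^+=j+1$, except that $(a'-1)^+=a$. There is an edge $(j,t)\to(j',t')$ when $j'\in\{j,j^+\}$ and $t,t'$ are the types of two consecutive points of $\mathcal I$. The graph has three properties.

1. *Every vertex at position $j$ has a path to position $j^+$.* Follow a run of $\mathcal I$ from a point of the given type at stage $j$, and use $V_{a'}=V_a$.

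2. *If $j\ne b,a$, every vertex $(j,u)$ is reached from position $j-1$.* Such a $j$ is unmarked. Apply E3 at the end of block $j-1$, with parameters $\hat V_{j-1}$, $\hat V_j$ and $\hat u\wedge\hat V_j$.

3. *If a run of $\mathcal I$ leads from a point of type $s$ at a marked stage to a point of type $u$, then the graph has a path from $(a,s)$ to a vertex of type $u$.* Cut the segment at the first point of each later marked stage. It suffices to treat one piece, so we may assume that $\lambda_{s,u}$ holds at a marked stage. It then holds at stage $a$. A witnessing run goes from type $s$ at stage $a$ to type $u$, no later than its first point at stage $a'$. This gives the path.

By (1) and (3), every vertex starts a fair path that changes position infinitely often: return repeatedly to position $a$, attending to the until formulas in rotation.

Every vertex is also reachable from position $b$. By (2), we need only check the vertices $(a,u)$ when $b<a$. In that case $(r,n_0)$ satisfies $\hat V_0\wedge\Diamond\Box\neg\hat V_0\wedge\Diamond L\hat u$. By N4, some run leads from stage 0 to type $u$. Since $e\in u$, it reaches stage $a$ on the way, giving a path from position 0 to some $(a,s)$. Property (3) continues this path to a vertex of type $u$, which must be at position $a$.

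Take as runs all fair paths that start at position $b$ and change position infinitely often, preceded by one fresh global state. The position is the agent's state and the type is the environment's. This system satisfies *nl* and *uis*. The types occurring at position $j$ are exactly those in $V_j$, so the clause for $K$ holds. Some position has view $V_0$, so $\psi$ is satisfied. ∎

### 5.3 Branching time with one agent (Theorem 3.4)

The axioms in B are clearly sound. The linear-time schemas remain sound for formulas containing $\forall$, because they are valid under arbitrary truth assignments to points.

Let $\mathcal C$ be the class in question. Use the colouring $(t,a,k)$, and let $s_0$ be a colour whose type contains $\psi$. The $KL_1$-formula
$$s_0\wedge\Box K(\gamma\wedge\nu)$$
is consistent in the linear-time system for $\mathcal C$, since substitution would turn a refutation of it into a refutation of $\hat s_0$. It therefore holds at a point of some $\mathcal I\in\mathcal C$, say with local state $l_0$. If $\mathcal C$ requires *uis*, prefix a fresh initial state to every run. This preserves membership in $\mathcal C$.

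Call the states in $F(l_0)$ *live*. A live state is followed only by live states. Each live state $l$ has a view $k_l$, and the colours at points with state $l$ are exactly those with view $k_l$.

If two local-state sequences satisfy $\lambda(n)=\lambda'(n')$, their *splice* is
$$\lambda(0)\cdots\lambda(n)\,\lambda'(n'+1)\,\lambda'(n'+2)\cdots.$$
Adding a splice preserves *pr*, since the two sequences have the same past reduct at the junction. It preserves *nl* or *nl′*, since they have the same future reduct or set of future states there. It also preserves *sync* and a common initial state. So the closure $S$ of the local-state sequences of $\mathcal I$ under splicing has all the properties required by $\mathcal C$.

Create a run for each pair $(\lambda,\sigma)$ such that $\lambda\in S$ is eventually live and $\sigma$ is a fair path, indexed by the live times of $\lambda$, with $k(\sigma_n)=k_{\lambda(n)}$. The agent's state is $\lambda(n)$. At a live time, the environment state is $a(\sigma_n)$ and the truth assignment is the one shared by the types in $a(\sigma_n)$. At earlier times, use a fixed dummy environment state and truth assignment. The resulting system is in $\mathcal C$.

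We show, for all pairs simultaneously, that at a live time a formula in $\Gamma$ is true exactly when it belongs to $t(\sigma_n)$. The clause for $K$ follows from Lemma 4.2, since the runs of $\mathcal I$ supply every colour with view $k_l$ at state $l$.

For $\forall$, it suffices to show that the types in the current $\approx$-class are exactly those in $a(\sigma_n)$. One inclusion follows from the choice of environment state. For the other, let $t'\in a(\sigma_n)$, and apply Lemma 4.3 to $\sigma$ up to time $n$. The last colour of the resulting path occurs at a point of $\mathcal I$ with state $\lambda(n)$. Splice $\lambda$ with the run of that point, and continue the path by that run's colours. The new pair gives an $\approx$-equivalent point of type $t'$.

Thus $\psi$ is satisfied. For $\mathcal C_m^{nl,sync,uis}$, the axioms $K_i\varphi\Leftrightarrow K_1\varphi$ reduce the problem to one agent. ∎

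### 5.4 Branching time in synchronous systems (Theorem 3.5)

In a synchronous system, *nl* says that each $\sim_i$ is preserved by a step forward in time, and *pr* says that it is preserved by a step backward. The intersection of the $\sim_i$ inherits these properties and contains $\approx$. This gives soundness.

For completeness, we regard $D$ as the knowledge operator $K_0$ of an extra agent. For $\varphi\in\Gamma$, let $[\varphi]$ be the set of colours whose type contains $\varphi$. Let $\langle\varphi\rangle$ be the set of colours in whose view every type contains $\varphi$. Put
$$\eta=K_0\gamma\wedge\nu\wedge\bigwedge_{K_i\varphi\in\Gamma}\big([K_i\varphi]\Leftrightarrow K_i\langle\varphi\rangle\big).$$
The translation of $\langle\varphi\rangle$ is equivalent to $D\varphi$, and $\vdash K_i\varphi\Leftrightarrow K_iD\varphi$. Hence $\vdash\hat\eta$.

Write $E\varphi$ for $\bigwedge_{i=1}^mK_i\varphi$. Let $d$ be the knowledge depth of $\psi$, and let $s_0$ be a colour whose type contains $\psi$. By substitution, $s_0\wedge\Box E^d\eta$ is consistent in the linear-time system for $m+1$ agents. Theorem 3.1 gives a synchronous model $\mathcal I$ with *nl*, and with *pr* if required. Discarding earlier times, we may assume that the formula holds at $(r_0,0)$.

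The *distance* of $(r,n)$ is the least number of steps along $\sim_1,\dots,\sim_m$ that lead to it from $(r_0,n)$. A point is *live* if its distance is at most $d$. Live points satisfy $\eta$. Distance never increases along a run, and under *pr* it is constant.

Let $(r,n)$ be live, and let $s$ be a colour with the same view. By $\nu$, some $(r',n)\sim_0(r,n)$ has colour $s$, and $r'$ remains $\sim_0$-equivalent to $r$ afterwards. Thus:

> (‡) $s$ starts a fair path that follows the views of $r$ from time $n$ on. Under *pr*, $s$ occurs at time $n$ on a fair path that follows the views of $r$ from time 0 on.

Create a run for each triple $(r,n,\sigma)$ such that $(r,n)$ is live and $\sigma=\sigma_n\sigma_{n+1}\cdots$ is a fair path following the views of $r$. Under *pr*, use only $n=0$. At a time $j\ge n$, agent $i$ has state $r_i(j)$, the environment has state $(r,n,a(\sigma_j))$, and the truth assignment is given by $a(\sigma_j)$. At a time $j<n$, every component is the fresh state $(r,n,j)$ and every proposition is false. This $m$-agent system is in the required class.

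We show that at a time $j\ge n$, truth agrees with membership in $t(\sigma_j)$ for every formula in $\Gamma$ whose knowledge depth plus the distance of $(r,j)$ is at most $d$.

For $\forall$, Lemma 4.3 and (‡) show that the types in the $\approx$-class are exactly those in $a(\sigma_j)$. For $K_i\varphi$, the new points that agent $i$ considers possible lie over the old points $(r',j)\sim_i(r,j)$. These are live, and the induction hypothesis applies to $\varphi$ over them. By (‡), the colours over $(r',j)$ are exactly those with its view. So $K_i\varphi$ holds at the new point iff $K_i\langle\varphi\rangle$ holds at $(r,j)$ in $\mathcal I$. By $\eta$, this happens iff $K_i\varphi$ belongs to the type of $(r,j)$. Finally, colours with the same view agree on $K_i\varphi$, because $\sim_0\,\subseteq\,\sim_i$ on $W$.

Thus $\psi$ holds at the start of the run given by $r_0$ and its own colours. ∎

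## 6 Proofs of the Negative Results

### 6.1 Several asynchronous agents (Theorem 3.6)

Let $g,h:J^*\to\Sigma^*$ be nonerasing morphisms, and let $\mathcal B$ be a Büchi automaton over $J$. Finkel [Fin12] proved that it is $\Sigma^1_1$-complete to decide whether $g(z)=h(z)$ for some $z\in L(\mathcal B)$. He also reduced this problem to the intersection of two transducer relations. We let two runs play the transducers and two agents hold the tapes.

Define a finite graph with a vertex *start* and vertices $(f,q,j,x,b_1,b_2)$. Here $f$ names one of the two morphisms, $q$ is a state of $\mathcal B$, $j\in J$, $1\le x\le|f(j)|$, and $b_1,b_2$ are bits. The edges are as follows.

- From *start*, go to any $(f,q,j,1,0,0)$ such that $\mathcal B$ can reach $q$ from its initial state by reading $j$.
- If $x<|f(j)|$, increase $x$ and flip $b_2$.
- If $x=|f(j)|$, go to any $(f,q',j',1,1-b_1,1-b_2)$ such that $\mathcal B$ can go from $q$ to $q'$ by reading $j'$.

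At such a vertex, agent 1 *observes* $(j,b_1)$, and agent 2 observes the $x$-th letter of $f(j)$ together with $b_2$. At *start*, both observe a special symbol. After that symbol, the reducts of the two observation sequences along an infinite path spell a word $z$ and the word $f(z)$, with alternating bits.

Use the vertices as primitive propositions. Let *one* say that exactly one vertex holds, *acc* that its state $q$ is accepting, and $G_f$ that its first component is $f$. Let $O_i(v)$ be the disjunction of the vertices at which agent $i$ has the same observation as at $v$, and let $\mathit{succ}(v)$ be the disjunction of the successors of $v$. Put
$$\chi=\mathit{start}\wedge\Box\Big(\mathit{one}\wedge\Diamond\mathit{acc}\wedge\bigwedge_v\big(v\Rightarrow K_1O_1(v)\wedge K_2O_2(v)\wedge\bigcirc\mathit{succ}(v)\big)\Big),$$
$$\psi_B=\forall\chi\wedge\exists\bigcirc G_g\wedge\exists\bigcirc G_h,\qquad \psi_L=\chi\wedge\bigcirc G_g\wedge L_1(\chi\wedge\bigcirc G_h).$$

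Suppose $z$ is a solution. Take two runs following the corresponding paths for $g$ and $h$. Let the environment state be the vertex. Give agents 1 and 2 the reduct of their observations so far as local state, and give the other agents constant states. This system is in $\mathcal C_m^{nl,pr,uis}$ and satisfies both formulas.

Conversely, a model of $\psi_B$ has two points satisfying $\chi$, one followed by $G_g$ and one by $G_h$, that agree on the states of both agents. So does a model of $\psi_L$ with *nl′* and *uis*. To see this, let $l$ and $l'$ be agent 2's states at the two points. Both occur on every run, so we may assume $l'\in F(l)$. Then $l'$ occurs on the first point's run, at or after that point. Agent 2 knows *start* in state $l'$, and *start* never recurs, so $l=l'$.

On the two runs from these points onward, each agent's state determines its observation. Under *nl*, the observation sequences therefore have the same reducts. Both runs spell the same $z\in L(\mathcal B)$, and $g(z)=h(z)$. This proves $\Pi^1_1$-hardness.

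For *nl′*, start from an instance of the ordinary correspondence problem with index set $J_0$. Add a new symbol $\#$ with $g(\#)=h(\#)=\#$, and let $L(\mathcal B)=J_0^+\#^\omega$. On the two runs, every state whose observed letter is not $\#$ is transient. By Lemma 2.1(c), the words spelled before $\#$ still agree. So the formula is satisfiable exactly when the instance has a solution, and validity is not recursively enumerable. ∎

### 6.2 A criterion for the failure of finite axiomatizability

Suppose that a class $\mathcal C$ has a finite axiomatization. For each rule, let $\Theta$ be its set of subformulas. Choose $N$ so that $2^{|\Theta|}\le N$ for every rule.

Consider an instance of a rule, given by a substitution $\varsigma$, and any interpreted system $\mathcal I$, possibly outside $\mathcal C$. The *profile* of a point is the set of $\theta\in\Theta$ for which $\varsigma\theta$ holds there. There are at most $N$ profiles, however complicated $\varsigma$ may be.

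An *imitation* of $\mathcal I$ for this instance is a set of runs with labelled points such that:

- the runs have the properties defining $\mathcal C$, and distinct runs have distinct global states at every positive time;
- the labels that occur are exactly the profiles that occur in $\mathcal I$;
- the labels obey the truth clauses for the compound formulas in $\Theta$, with $\approx$ read as agreement of global states up to the present.

**Lemma 6.1.** *If $\mathcal I$ has an imitation for every rule instance in a derivation, then the derived formula holds at all points of $\mathcal I$.*

*Proof.* Given an imitation, make all propositions false at time 0. Make $p$ true at $(r,n+1)$ exactly when $p$ is in the label of $(r,n)$. This gives a system in $\mathcal C$ in which the labels are the profiles for the substitution $p\mapsto\bigcirc p$. By soundness, if the premises belong to every label, then so does the conclusion. So the given instance preserves truth at all points of $\mathcal I$. Since B2 holds in every system, the lemma follows by induction on the derivation. ∎

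Below, the symbols $[g]$, for $g$ in a finite set, denote satisfiable and pairwise exclusive propositional formulas over propositions not otherwise used.

### 6.3 A unique initial state (Theorem 3.7(a))

The idea is that repeating one cycle generates only a cyclic group, while a bounded number of profiles cannot detect that a large group is not cyclic.

Choose a prime $q>2^N$ and let $G=\mathbb Z_q^2$. Let $\psi$ be the conjunction of $Kz$, $K\bigcirc[0]$, $\bigcirc\bigwedge_{g\in G}L[g]$, and
$$\bigcirc\Box\Big(K\neg z\wedge\big(K(b\wedge\bigcirc\neg b)\vee K(\neg b\wedge\bigcirc b)\big)\wedge\bigvee_{x\in G}K\bigwedge_{g\in G}\big([g]\Rightarrow\bigcirc[g+x]\big)\Big),$$
where $z$ and $b$ are primitive propositions.

*The formula is unsatisfiable in $\mathcal C_1^{nl,uis}$.* Suppose that it holds at $(r,n)$, and put $l_j=r_1(n+j)$. For $j\ge1$, choose a witness $x_j$ for the last disjunction, depending only on $l_j$. Because of $b$, no run stays in such an $l_j$ for two consecutive times. Because of $z$, we have $l_0\notin F(l_1)$.

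Every run reaches $l_0$, and it cannot have visited $l_1$ earlier. On leaving $l_0$ it satisfies $[0]$, and it then goes through $l_1,l_2,\dots$, one state per step. So every point with state $l_1$ satisfies $[x_1+\dots+x_{j-1}]$ for some $j$ with $l_j=l_1$. By periodicity, these sums are multiples of one element of $G$. They take at most $q$ values, whereas $\psi$ requires $q^2$.

*A model outside the class.* Fix a derivation of $\neg\psi$. For a sequence $x=(x_1,x_2,\dots)\in G^\omega$, define a system $\mathcal I_x$ with runs $r_g$, for $g\in G$. The run $r_g$ passes through local states $1,2,\dots$ and satisfies $[g+x_1+\dots+x_{j-1}]$ in state $j$. The proposition $b$ holds in odd states. The run $r_0$ alone has an extra first point, with state 0, and $z$ holds only there. The environment state names the run, so $\approx$ is the identity. Then $\psi$ holds at the first point of $r_0$.

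Fix a rule instance. Let $\kappa_j(g)$ be the profile of the point with state $j$ that satisfies $[g]$. For uniformly random $x$, the following holds almost surely:

> (∗) For every $h\in G$, there are infinitely many odd $j$ with $\kappa_j=\kappa_1$ and $x_1+\dots+x_{j-1}=h$.

Indeed, by induction on formulas, $\kappa_j$ is for odd $j$ a fixed Borel function of $(x_j,x_{j+1},\dots)$ with finitely many values. Choose $y_1\in G$ uniformly and independently of $x$, and put $y_{j+1}=y_j+x_j$. The $y_j$ are independent and uniform. If a value $\kappa$ has positive probability, then so does the event $\{y_1=g,\ \kappa_1=\kappa\}$, for each $g$. By ergodicity of the double shift, almost surely $y_j=g$ and $\kappa_j=\kappa$ for infinitely many odd $j$. This holds simultaneously for all such $g$ and $\kappa$. Taking $g=y_1+h$ and $\kappa=\kappa_1$ gives (∗).

Fix an $x$ that satisfies (∗) for every instance in the derivation.

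*The imitations.* Fix one of these instances. If $S$ is a nonempty proper subset of $\kappa_1(G)$, the translations preserving $\kappa_1^{-1}(S)$ form a proper subgroup of $G$, of size at most $q$. Since $2^Nq<q^2$, some $h\in G$ preserves none of these sets. Consider the graph on $\kappa_1(G)$ with edges
$$\kappa_1(g)\to\kappa_1(g+h).$$
It is strongly connected, because translation by $h$ preserves the preimage of any set closed under its edges.

Choose $j>1$ as in (∗) for this $h$. Take it so large that every profile of $\mathcal I_x$ occurs in a state below $j$, and every until formula in a profile at state 1 is fulfilled in a state below $j$. Let $B_g$ be the labelled part of $r_g$ in states $1,\dots,j-1$.

The runs of the imitation consist of the point with state 0 followed by $B_{g_1}B_{g_2}\cdots$, where
$$g_1=0,\qquad \kappa_1(g_{k+1})=\kappa_1(g_k+h).$$
At positive times the environment state names the run. These runs satisfy *nl* and *uis*. By strong connectivity, every $B_g$ is used. So each state carries the same set of profiles as in $\mathcal I_x$, and the clause for $K$ holds.

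The last point of $B_g$ is followed in $\mathcal I_x$ by the profile $\kappa_j(g+h)=\kappa_1(g+h)$, so the profiles match at the joins. Every until formula is fulfilled by the end of the next segment. Finally, labels are constant on $\approx$-classes, so the clause for $\forall$ holds.

Lemma 6.1 now makes $\neg\psi$ true throughout $\mathcal I_x$, a contradiction. ∎

### 6.4 Several synchronous agents (Theorem 3.7(b))

Here two branches compute the inner product of two sequences, one known to each agent.

Choose a prime $q>N$. With $c$ ranging over $\mathbb Z_q$, let $\chi$ be the conjunction of
$$\Diamond\Box(\neg p_1\wedge[0]),\qquad \Box\bigwedge_{i=1,2}(K_ip_i\vee K_i\neg p_i),$$
$$\Box\bigwedge_c\Big(\bigcirc[c]\Rightarrow(p_1\wedge p_2\wedge[c+1])\vee(\neg(p_1\wedge p_2)\wedge[c])\Big).$$
Where $\chi$ holds, the true formula $[c]$ counts, modulo $q$, the present and future times at which $p_1\wedge p_2$ holds. Put
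$$\psi=\exists\bigcirc(\chi\wedge[0])\wedge\exists\bigcirc(\chi\wedge\neg[0]).$$
In $\mathcal C_m^{nl,sync}$, the two branches would have the same local states forever, and hence the same values of $p_1$ and $p_2$. So $\psi$ is unsatisfiable in both classes. Fix a derivation of $\neg\psi$, and let $\Delta$ be the set of all subformulas of its lines.

Let $\mathcal I_0$ have a run $r_{x,y}$ for each pair of finitely supported sequences $x,y\in\{0,1\}^{\{1,2,\dots\}}$. At time $n$, agent 1 has state $(n,x)$, every other agent has state $(n,y)$, and the environment has state $(x,y)$. At positive times, $p_1$ and $p_2$ follow $x$ and $y$, and the formulas $[c]$ hold as $\chi$ prescribes. At time 0 all propositions are false. This system satisfies *nl*, *pr* and *sync*.

At a positive time, the truth of a formula depends only on the remaining parts of $x$ and $y$. It is definable in the weak monadic second-order logic of $(\mathbb N,<)$, with each knowledge operator quantifying over one sequence. For a finite word $w$, let $V_i(w)$ be the set of $\Delta$-types in a $\sim_i$-class in which the remaining part of agent $i$'s sequence is $w0^\omega$. Languages definable in this logic are regular [Büc60]. So there is a congruence $\equiv$ of finite index on $\{0,1\}^*$ such that $w\equiv w'$ implies $V_i(w)=V_i(w')$ for every $i$.

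Choose $M\ge1$ such that $w^M\equiv w^{2M}$ for every word $w$. Let $w_0=0^M1$, and let $Z$ be a multiple of $M$ with $Z\ge|w_0^{M-1}|$. Put
$$u=0^Zw_0^{M-1}w_0,\qquad v=w_0^{M-1}0^Zw_0.$$
Since $0^Zw_0\equiv w_0$, both words are congruent to $w_0^M$. Hence $u^2\equiv u$ and $v^2\equiv v$. The words have the same length, and their only common 1 is in the last position.

Let $r^k$ be the run with $x=u^k0^\omega$ and $y=v^k0^\omega$. At time 1 it satisfies $\chi\wedge[k\bmod q]$. Put $q'=q+N!$, which is not divisible by $q$.

Form $\mathcal I$ by adding to $\mathcal I_0$ a run $r^\circ$ that agrees with $r^{q'}$ at time 0. Afterwards $r^\circ$ copies the local states and truth assignments of $r^q$, with an environment state of its own. Then $\psi$ holds at $(r^\circ,0)$. At positive times the new run merely duplicates an old one, so truth values there are as in $\mathcal I_0$.

Fix a rule instance in the derivation. From time 1, the run $r^q$ consists of $q$ blocks of length $|u|$, followed by a tail. Two of its first $N+1$ blocks, say blocks $j$ and $j+d$, begin with the same profile. Repeat the profiles of blocks $j,\dots,j+d-1$ another $N!/d$ times. The result is a sequence of profiles with $q'$ blocks and the original tail, and it obeys the temporal clauses.

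Now replace $r^\circ$ by a run $r^*$ that has the same initial global state and the local states of $r^{q'}$ at *all* times. Give it its own environment state at positive times. Label it with the profile of $(r^\circ,0)$, followed by the lengthened sequence. Label every other point with its profile in $\mathcal I$. The runs now satisfy *nl*, *pr* and *sync*, and the set of labels is unchanged. The clauses for $\forall$, and all clauses at time 0, are inherited from $\mathcal I$.

It remains to check $K_i$ at a time $n\ge1$. The label of $(r^*,n)$ is copied from a point of $r^q$. In the last block and the tail, that point has the same remaining sequences as $(r^{q'},n)$. In an earlier block, agent 1's remaining words at the two points are $u'u^a$ and $u'u^{b}$, for a common suffix $u'$ of $u$ and some $a,b\ge1$. These words are congruent, and the same argument applies to $v$. Since $\Delta$-types determine profiles, the label of $(r^*,n)$ already occurs in each $\sim_i$-class of $(r^{q'},n)$. No class gains or loses a label, so the clause for $K_i$ holds.

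We have constructed an imitation for every instance. Lemma 6.1 now contradicts the truth of $\psi$ at $(r^\circ,0)$. ∎

## 7 Discussion

Our branching-time systems, like those of [MW03], are for the language in which $\forall$ may precede any formula. It contains the CTL-style language of [HV89], where each temporal operator carries its own quantifier. The formula $\psi_B$ of Section 6.1 has an equivalent in that fragment, obtained by placing $\forall$ before each temporal operator of $\chi$. So the fragment is recursively enumerable in exactly the same cases as $KB_m^*$. In particular, the decidability of the linear-time logics of $\mathcal C_m^{nl'}$ and $\mathcal C_m^{nl,pr}$ reported in [HV89] does not extend to branching time under the present semantics. We have not sought systems whose derivations stay inside the fragment.

We have also allowed arbitrary sets of runs. The models in Section 6.1 have only two runs, so Theorem 3.6 holds for limit-closed systems too. The completeness proofs do not produce limit-closed systems, and that setting presumably needs the methods of [Rey01]. The question in [HMV04] about asynchronous message passing systems concerns a class outside this classification, and we leave it open.
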